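\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\td}{td}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}

\title{The Register Function and a Quadratic\\ Excluded-Minor Bound for Treedepth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The register function of a rooted tree counts the rounds of erasing leaves and
contracting chains that the tree survives. We use it to determine the order of
magnitude in the excluded-minor approximation of treedepth of Kawarabayashi and
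Rossman. A graph of treewidth less than $t$ with no subdivided complete binary tree
of height $h$ and no path on $2^b$ vertices has treedepth $O(h(t+b))$. For
$t=h=b=k$ this gives the optimal bound $O(k^2)$, in place of the bound $O(k^3)$ of
Czerwi\'nski, Nadara and Pilipczuk.

The proof replaces the chains of a tree by ``ladders'' in a graph. A ladder of width
$w$ works as a machine with $\Omega(w)$ registers, so that a chain which is
expensive to remove is worth many reductions.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The treedepth $\td(G)$ of a graph is $0$ if $G$ is empty, is the maximum over the
components if $G$ is disconnected, and is otherwise given by
\[ \td(G)=1+\min_{v}\td(G-v). \]
Each of three conditions forces the treedepth to exceed $k$: treewidth at least $k$,
a subdivision of the complete binary tree of height $k$ (the one with $2^k$ leaves),
and a path on $2^k$ vertices.

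For positive integers $t$, $h$, $b$, let $f(t,h,b)$ be the largest treedepth of a
graph of treewidth less than $t$ that contains neither a subdivision of the complete
binary tree of height $h$ nor a path on $2^b$ vertices. Kawarabayashi and
Rossman~\cite{KR} proved that $f(k,k,k)$ grows polynomially, and left its order of
magnitude open. The best previous bounds known to us are $\Omega(k^2)$ and
$O(k^3)$, the latter from~\cite{CNP}. We close this gap by proving
\[ f(t,h,b)\le 11520\,h\,(t+b), \qquad\text{and hence}\qquad f(k,k,k)=\Theta(k^2). \]

Hackl, Heuberger and Prodinger~\cite{HHP} show that the
register function counts reductions of a tree, each of which disposes of one
generation of chains. Section~\ref{sec:reductions} carries the function over to graphs. There
a single unit of it may cost up to $tb$ in treedepth, which explains the cubic bound.
The same section contains the lower bounds.

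The rest of the paper shows that the \emph{average} cost of a unit is only
$O(t+b)$. Section~\ref{sec:ladders} introduces ladders, which are thick chains, and
uses their rails as registers in order to build trees. Section~\ref{sec:scheme}
proves that a ladder on which this construction is blocked contains a ladder of
twice the width. The main result, Theorem~\ref{thm:main}, follows by iteration.

All graphs are finite and simple. We identify a vertex set with the subgraph it
induces, and connected sets are nonempty. The proofs use only Menger's theorem and
elementary properties of treewidth and treedepth (see~\cite{NO}). We have not tried
to optimize the constants.

\section{Tree Reductions and Treedepth}
\label{sec:reductions}

Label the leaves of a rooted tree $T$ with $0$. If the largest label among the
children of a node is $r$, label this node with $r+1$ if at least two children have
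label $r$, and with $r$ otherwise. The label of the root is the \emph{register
function} $\Reg(T)$. Maximal chains of equal labels are called \emph{branches}.

Merging a node with its only child changes no label. Once all such merges are done,
erasing the leaves lowers every remaining label by one. Thus $\Reg(T)$ is the number
of reductions of this kind that $T$ survives. For binary trees this is the
description studied in~\cite{HHP}, where the reduction is attributed to~\cite{YY}.

We need three immediate consequences of the definition.
\begin{itemize}
\item Labels do not decrease towards the root, and they do not increase when $T$ is
  replaced by a subtree with the same root.
\item If two nodes, neither an ancestor of the other, have labels at least $r$, then
  $\Reg(T)\ge r+1$.
\item A lowest node with label at least $r\ge1$ has two children with label $r-1$.
  By induction, a tree with $\Reg(T)\ge h$ contains a subdivision of the complete
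  binary tree of height $h$.
\end{itemize}

We will substitute trees into the leaves of other trees, with no control over the
point of attachment. This suggests the following version of the register function.

\begin{definition}
For a connected graph $G$, let $\rho(G)$ be the largest $r$ such that every vertex of
$G$ is the root of a tree $T\subseteq G$ with $\Reg(T)\ge r$.
\end{definition}

\begin{proposition}\label{prop:reroot}
If a connected graph $G$ contains a rooted tree $T$ with $\Reg(T)\ge r$, then
$\rho(G)\ge r-1$.
\end{proposition}
\begin{proof}
We may assume $r\ge1$. Some node of $T$ has two children with label $r-1$. Join a
given vertex $v$ to $T$ by a shortest path. This path meets $T$ in one vertex, so it
misses the subtree rooted at one of the two children. That child keeps its subtree,
and hence its label, when the enlarged tree is rooted at $v$.
\end{proof}

Treedepth does not increase when passing to a subgraph, and for every vertex set $Y$
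we have
\begin{equation}\label{eq:delete}
  \td(G)\le |Y|+\max\{\td(C): C\text{ a component of }G-Y\},
\end{equation}
where the empty maximum is $0$. Treewidth enters only through the following standard
way of choosing $Y$.

\begin{proposition}\label{prop:halving}
Let $G$ have treewidth less than $t$, and fix a family of connected sets in $G$. For
$H\subseteq V(G)$, let $\nu(H)$ be the largest number of pairwise disjoint members
of the family inside $H$. Then every $H$ contains a set $Y$ with $|Y|\le t$ such that
$\nu(C)\le\nu(H)/2$ for all components $C$ of $H-Y$.
\end{proposition}
\begin{proof}
Take a tree decomposition of $H$ with bags of size at most $t$. Suppose that for
every node $x$, deleting the bag of $x$ leaves a component $C_x$ with
$\nu(C_x)>\nu(H)/2$. The nodes whose bags meet $C_x$ form a subtree avoiding $x$; let
$x$ point to its neighbor in the direction of this subtree. Some two adjacent nodes
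$x$, $y$ point to each other. Then $C_x$ and $C_y$ are disjoint, which contradicts
$\nu(C_x)+\nu(C_y)>\nu(H)$.
\end{proof}

From now on, a graph is called \emph{$(t,b)$-bounded} if it has treewidth less than
$t$ and no path on $2^b$ vertices. Subgraphs inherit this property.

\begin{remark}
Branches already give the cubic bound. Let $T$ be a depth-first search tree of a
connected $(t,b)$-bounded graph $G$. The branch containing the root has fewer than
$2^b$ vertices. Taking these vertices as the family, $b$ rounds of
Proposition~\ref{prop:halving} remove all of them. Each remaining component lies in a
subtree with smaller register function. By induction,
$\td(G)\le tb\,(\Reg(T)+1)$, so $f(t,h,b)\le thb$.
\end{remark}

The first polynomial bound, $f(k,k,k)=O(k^5\log^2k)$, was obtained in~\cite{KR}.
Czerwi\'nski, Nadara and Pilipczuk~\cite{CNP} reached $O(k^3)$ by finding subcubic
trees of large treedepth. Two related questions have sharp answers. Groenland,
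Joret, Nadara and Walczak~\cite{GJNW} bounded the pathwidth of our graphs by $O(th)$.
Hatzel, Joret, Micek, Pilipczuk, Ueckerdt and Walczak~\cite{HJMPUW} showed that
pathwidth less than $a$ and the absence of a path on $2^b$ vertices imply treedepth
at most $10ab$. Combining the two again yields $O(thb)$. Our result shows that the
two losses cannot occur in full in the same graph.

\subsection{Lower bounds}

The quadratic lower bound is known, and the examples below are of a standard kind.
We include them because they show that both terms of $h(t+b)$ are needed. The first
one arises by repeatedly undoing the reduction.

\begin{proposition}\label{prop:lower}
If $8\le h\le b$ and $2\le t\le 2^{h/2}$, then $f(t,h,b)\ge h(t+b)/10$.
\end{proposition}
\begin{proof}
Put $a=\lfloor b/2\rfloor$, and let $S_0$ be a single vertex. Form $S_i$ from a path
on $2^a$ vertices, rooted at one end, by joining each of its vertices to the root of
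its own copy of $S_{i-1}$. Then $\rho(S_i)\le\Reg(S_i)=i$. By
Proposition~\ref{prop:reroot}, the tree $S_{h-2}$ contains no subdivided complete
binary tree of height $h$. Its paths have fewer than $2h\,2^a\le2^b$ vertices.

A connected graph containing two disjoint copies of a graph $H$ has treedepth
greater than $\td(H)$. Halving the path $a$ times therefore gives
$\td(S_i)\ge\td(S_{i-1})+a$. Hence $f(t,h,b)\ge(h-2)a\ge hb/4$.

Next put $a=\lfloor h/2\rfloor$. Take a sequence of $2^a$ cliques of size
$\lfloor t/2\rfloor$, and join consecutive cliques completely. This graph has
treewidth less than $t$ and fewer than $2^h\le2^b$ vertices, so it contains neither
of the excluded subgraphs.

Recall that the treedepth is the least number of levels of a rooted forest on the
vertex set in which the ends of each edge of the graph are ancestor and descendant.
In such a forest every clique has a lowest vertex. These lowest vertices induce a
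path on $2^a$ vertices, which has treedepth $a+1$. So some root-to-leaf path contains
$a+1$ of them, and hence $a+1$ entire cliques. This gives
$f(t,h,b)\ge(a+1)\lfloor t/2\rfloor\ge ht/6$. Finally,
$\max\{hb/4,\,ht/6\}\ge h(t+b)/10$.
\end{proof}

\section{Ladders as Register Machines}
\label{sec:ladders}

For vertex sets $L$ and $R$, an \emph{$L$--$R$ linkage of order $w$} consists of $w$
pairwise disjoint paths, each starting in $L$ and ending in $R$. A path may be a
single vertex. A set \emph{separates} $L$ from $R$ if it meets every path from $L$ to
$R$. By Menger's theorem, there is either a linkage of order $w$ or a separating set
of size less than $w$.

\begin{definition}
A \emph{ladder} of width $w$ and length $m$ consists of pairwise disjoint paths
$P_1,\dots,P_w$, the \emph{rails}, and pairwise disjoint connected sets
$A_1,\dots,A_m$, the \emph{cells}. Every rail meets every cell in a nonempty subpath,
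and visits the cells in the order $A_1,\dots,A_m$.

The first vertices of the rails in a cell $A$ are its \emph{entries}, and the last
ones are its \emph{exits}. A \emph{bypass around} a connected set $B\subseteq A$ is a
linkage of order $\lceil w/2\rceil$ in $A-B$ from the entries to the exits.
\end{definition}

Ladders are relatives of the grills of Leaf and Seymour~\cite{LS} and the
path-of-sets systems of Chekuri and Chuzhoy~\cite{CC}. Ladders with identical cells
appear as obstructions in the work of Rambaud~\cite{Ram}. We describe paths in a
ladder by sliding tokens, as is done in~\cite{FKMPW}. That long paths of vertices of
degree two obstruct the rearrangement of tokens is familiar from pebble
motion~\cite{KMS}.

What we need in addition is a gain that is \emph{linear} in $w$ from a ladder of
length only $2^{O(w)}$. Making the cells identical by the pigeonhole principle would
require length $w^{\Theta(w)}$, and would cost a logarithmic factor in the end.

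\subsection{Moving tokens}

Place tokens on distinct vertices of a graph. A \emph{slide} takes one token along an
edge to a free vertex.

\begin{proposition}\label{prop:slide}
In a connected graph, slides can turn any set of occupied vertices into any other set
of the same size.
\end{proposition}
\begin{proof}
Work in a spanning tree, and let $x$ be a leaf. If $x$ is free but should be
occupied, slide a nearest token to it. If $x$ is occupied but should be free, take
the path from $x$ to a nearest free vertex and advance each token on it by one step.
Now delete $x$ and use induction.
\end{proof}

\begin{proposition}\label{prop:switch}
Let $s\ge1$, and let $\Gamma$ be a connected graph on $72s$ vertices that has no path
of $3s$ vertices all of degree two in $\Gamma$. If at most $s$ tokens are placed on
$\Gamma$, then any two given tokens can be brought to adjacent vertices by slides.
\end{proposition}
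\begin{proof}
We first find an edge $cz$ and disjoint sets $X$, $Y$, avoiding $c$ and $z$, such
that $|X|,|Y|\ge s$ and both $X\cup\{c\}$ and $Y\cup\{c\}$ are connected.

Suppose that $\Gamma$ has an induced path on $5s$ vertices. One of its $3s$ middle
vertices, say $c$, has a third neighbor $z$, which lies off the path. Let $X$ and $Y$
be the parts of the path on the two sides of $c$.

Otherwise, a breadth-first search tree $T$ of $\Gamma$ has no path on $10s$ vertices.
In particular, $T$ is not a path. Choose $o$ such that all components of $T-o$ have
at most $36s$ vertices. Let $c$ be a vertex of degree at least three in $T$ that is
nearest to $o$ in $T$. Then all components of $T-c$ have at most $36s+10s$ vertices.
Let $z$ be the neighbor of $c$ in a smallest component. The other components have at
least $48s$ vertices in total. Let $X$ be a minimal union of them with at least $s$
vertices. Either $X$ is a single component or $|X|<2s$, so $|X|\le46s$. The rest of
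these components form $Y$.

Now list $X$ as $x_1,x_2,\dots$ by non-increasing distance from $c$ in $X\cup\{c\}$.
Each $x_i$ is joined to $c$ in this set by a path avoiding $x_1,\dots,x_{i-1}$. Thus
$X$ can be used as a stack that is accessed through $c$, and so can $Y$. By
Proposition~\ref{prop:slide}, we can bring all tokens to an initial segment of the
list. Take them off this stack one at a time. Send the first of the two given tokens
to $z$, push the other tokens onto $Y$, and stop when the second given token reaches
$c$.
\end{proof}

Consider a ladder of width $w$. A \emph{transfer} in a cell is a path in this cell
between two different rails with no inner vertex on a rail. Let $\Gamma_\ell$ be the
graph on $\{1,\dots,w\}$ in which $x$ and $y$ are adjacent if $A_\ell$ contains a
transfer between $P_x$ and $P_y$. Since $A_\ell$ is connected, so is $\Gamma_\ell$. A
\emph{block} is a sequence of consecutive cells, and its \emph{graph} is the union of
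their graphs $\Gamma_\ell$.

We let tokens travel along distinct rails, passing through each cell together. In
each cell we may perform at most one \emph{move}: a token leaves its rail along a
transfer to a free rail and continues there. This is a slide in $\Gamma_\ell$. The
tokens trace pairwise disjoint paths.

The graphs $\Gamma_\ell$ change from cell to cell. The next proposition allows us to
argue with one fixed graph nevertheless.

\begin{proposition}\label{prop:stable}
Color each token black or white, and let a configuration record which rails carry a
token of which color. Suppose that the tokens are about to pass $3^w$ successive
disjoint blocks. Then one of these blocks has the following property: every
configuration obtainable from the initial one by slides in the graph of this block
can be reached by moves before the block begins.
\end{proposition}
\begin{proof}
Let $\cR_i$ be the set of configurations that can be reached after $i$ blocks. We
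have $|\cR_0|=1$, and $\cR_{i-1}\subseteq\cR_i$ because moves are optional. There are
at most $3^w$ configurations, so $\cR_{i-1}=\cR_i$ for some $i\le3^w$. Any single
slide in the graph of the $i$th block can be performed in one of its cells. Hence
$\cR_{i-1}$ is closed under these slides, and it contains the initial configuration.
\end{proof}

\subsection{Evaluating a complete binary tree}

We now use the register function in its original meaning~\cite{Ershov}: with $s$
registers one can evaluate a complete binary tree of height $s-1$.

\begin{proposition}\label{prop:machine}
Let $s\ge1$ and $q$ be integers, and let $r=72s$. Suppose that $G$ contains a ladder
of width $r$ and length $4^r$ in which each cell $A_\ell$ contains a connected set
$B_\ell$ that avoids all rails and satisfies $\rho(B_\ell)\ge q$. Then $G$ contains a
rooted tree $T$ with $\Reg(T)\ge q+s-1$.
\end{proposition}
\begin{proof}
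Each token will carry a tree, which is rooted at the position of the token and grows
along the path that the token traces. Fix a shortest path in $A_\ell$ from $B_\ell$
to the union of the rails, and let $e_\ell$ be the index of the rail on which it
ends. Besides moves we allow two further instructions, with at most one instruction
of any kind per cell.
\begin{itemize}
\item \emph{Load} onto rail $x$ in cell $A_\ell$. This requires a path from $e_\ell$
  to $x$ in $\Gamma_\ell$ all of whose vertices are free. Then $A_\ell$ contains a
  path from $B_\ell$ to $P_x$ that avoids the occupied rails. Shorten it so that only
  its first vertex is in $B_\ell$ and only its last vertex is on $P_x$. In $B_\ell$,
  choose a tree with register function at least $q$ rooted at this first vertex. A
  new token carries this tree along the path and then along $P_x$.
\item \emph{Merge} the token on rail $x$ into the token on rail $y$ in cell $A_\ell$.
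  This requires $xy$ to be an edge of $\Gamma_\ell$. The first token follows a
  transfer to $P_y$, where its tree is attached to the path traced by the second
  token. The first token is then discarded.
\end{itemize}
The trees carried by different tokens stay disjoint. Merging two trees with register
function at least $i$ produces one with register function at least $i+1$.

Let the program $\Pi_0$ be a single load. The program $\Pi_i$ runs $\Pi_{i-1}$ twice
and merges the second resulting token into the first. Then $\Pi_{s-1}$ has $2^s-1$
instructions and produces the required tree. It keeps a stack of at most $s$ tokens
and always merges the top two. It remains to show that it can be executed.

Since $6s\,4^s\,3^r\le4^r$, the ladder contains $2^s3^r$ successive disjoint blocks
of $6s\,2^s$ cells each.

\emph{Case 1: none of these blocks has a graph containing a path of $3s$ vertices of
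degree two.} Allot $3^r$ blocks to each instruction. For a merge, color the two
tokens concerned black and the others white, and consider the block provided by
Proposition~\ref{prop:stable}. By Proposition~\ref{prop:switch}, we can enter this
block with the black tokens adjacent in its graph. We merge them in a cell that
provides this edge. For a load, let $A_\ell$ be the first cell of the block provided
by Proposition~\ref{prop:stable}. By Proposition~\ref{prop:slide}, we can enter it
with rail $e_\ell$ free, and we load onto this rail.

\emph{Case 2: the graph of some block contains a path $Q$ of $3s$ vertices of degree
two.} For each cell $A_\ell$ of this block, choose a spanning tree $T_\ell$ of
$\Gamma_\ell$ and root it at $e_\ell$. At most one edge of $Q$ is missing from
$T_\ell$, since two missing edges would cut off the vertices between them. Delete
from $Q$ the missing edge and the vertex $e_\ell$, where applicable. At most three
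subpaths remain, and one of them has at least $s$ vertices.

Each inner vertex of this subpath has exactly two neighbors in $T_\ell$, and one of
them is its parent. Hence $Q$ contains consecutive vertices $x_1,\dots,x_s$ such that
$x_{i+1}$ is the parent of $x_i$ in $T_\ell$ for all $i<s$. There are at most $6s$
possibilities for this sequence, so $2^s$ cells of the block share the same one.

Execute one instruction in each of these cells until the program ends, keeping the
$i$th token of the stack on rail $x_i$. A load onto $x_i$ is possible because the
path in $T_\ell$ from the root to $x_i$ avoids its descendants $x_1,\dots,x_{i-1}$.
A merge is possible because $x_i$ and $x_{i+1}$ are adjacent.
\end{proof}

In our application the sets $B_\ell$ may meet the rails. It is enough that each of
them can be avoided within its own cell.

\begin{theorem}\label{thm:gain}
Let $s\ge1$ and $q$ be integers, and let $w=144s$. Suppose that $G$ contains a ladder
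of width $w$ and length $8^w$ in which each cell has a bypass around a connected set
$B$ with $\rho(B)\ge q$. Then $G$ contains a rooted tree $T$ with $\Reg(T)\ge q+s-1$.
\end{theorem}
\begin{proof}
Put $r=w/2$. Divide the cells into $2^w=4^r$ groups of $4^w$ consecutive cells, and
send $r$ white tokens through the ladder. Each group has at least $3^w$ cells before
its last one. Apply Proposition~\ref{prop:stable} to blocks of one cell, together
with Proposition~\ref{prop:slide}. It follows that the tokens can reach the last cell
of the group at the $r$ entries where its bypass starts. They follow the bypass, and
continue along the rails at whose exits it ends.

The $r$ paths traced by the tokens are the rails of a new ladder of length $4^r$.
Each new cell is the union of the cells of one group and the pieces of the old rails
between them. It contains the set $B$ of the last cell of the group, and the new
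rails avoid this set. Now Proposition~\ref{prop:machine} applies.
\end{proof}

\section{A Doubling Scheme for Ladders}
\label{sec:scheme}

Theorem~\ref{thm:gain} does not apply if, in some cell, every set of large treedepth
blocks the way from the entries to the exits. We show that such a cell contains a
wider ladder.

\subsection{Ordering unavoidable sets}

Given a linkage and disjoint sets $B$ and $B'$, we say that $B$ \emph{precedes} $B'$
if, on each path of the linkage, all vertices of $B$ come before all vertices of
$B'$.

Suppose that disjoint connected sets $B_1,\dots,B_m$ each meet all paths of a
linkage, and that $B_i$ precedes $B_j$ whenever $i<j$. Add to $B_i$ the part of each
path between its first and last vertex in $B_i$. The result is a ladder whose $i$th
cell contains $B_i$.

The following proposition produces such an order. Passing to a minimal minor in
order to slice a linkage is an idea from proofs of the grid theorem; compare Chuzhoy
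and Tan~\cite{CT}.

\begin{proposition}\label{prop:order}
Suppose that a graph has an $L$--$R$ linkage of order $w$. Let $\cB$ be a nonempty
family of pairwise disjoint connected sets, each of which meets every such linkage.
Then there are an $L$--$R$ linkage $\cP$ of order $w$ and nonempty integer intervals
$I_B$, $B\in\cB$, such that
\begin{enumerate}
\item[(a)] every integer lies in at most $2w$ of the intervals, and
\item[(b)] if $\max I_B<\min I_{B'}$, then $B$ precedes $B'$ on $\cP$.
\end{enumerate}
In particular, at least $|\cB|/(2w)$ members of $\cB$ can be listed so that each
precedes all later ones.
\end{proposition}
\begin{proof}
Contract edges inside members of $\cB$ for as long as a linkage of order $w$ between
the images of $L$ and $R$ remains. A linkage in the contracted graph lifts to one in
the original graph whose paths visit the same members in the same order. Thus the
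hypothesis is preserved, and it suffices to prove the conclusion in the contracted
graph. Fix a linkage $\cP$ of order $w$ there.

Call a set of $w$ vertices separating $L$ from $R$ a \emph{cut}. A cut consists of
one vertex from each path of $\cP$. Moreover,
\begin{equation}\label{eq:side}
  \text{a connected set avoiding a cut $X$ cannot meet $\cP$ both before and after $X$,}
\end{equation}
because it would then join $L$ to $R$ outside $X$.

Every $B\in\cB$ meets a cut. Indeed, if $B$ is a single vertex, then deleting it
leaves no linkage of order $w$, so $B$ and $w-1$ further vertices form a cut.
Otherwise $B$ contains an edge, and contracting this edge creates a separating set of
size less than $w$. Its preimage is separating and so has at least $w$ vertices.
Hence the preimage is a cut containing both ends of the edge.

Order the cuts by comparing their positions on every path of $\cP$. For cuts $X$ and
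$Y$, let $X\vee Y$ consist of the later of their two vertices on each path, and
$X\wedge Y$ of the earlier. It is well known that these are cuts, and we recall why.
Let $S$ be the set of vertices that can be reached from $L$ by a path avoiding $X$ or
by a path avoiding $Y$. Then $S\cap R=\emptyset$. On any path from $L$ to $R$, the
first vertex outside $S$ belongs to $(X\cup Y)\setminus S$, which is contained in
$X\vee Y$. The argument for $X\wedge Y$ is symmetric.

Take a maximal chain $X_1<\dots<X_N$ of cuts. It starts with the least cut and ends
with the greatest. We claim that every vertex $x$ of every cut $Y$ lies in some
$X_i$. Otherwise, $x$ lies strictly between $X_i$ and $X_{i+1}$ on its path for some
$i$. Then $(Y\vee X_i)\wedge X_{i+1}$ contains $x$ and can be inserted into the
chain, a contradiction.

Thus every $B\in\cB$ meets some $X_i$. By~\eqref{eq:side}, the indices $i$ for which
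this happens form an interval $[\alpha,\beta]$. Put $I_B=[\alpha,\beta+1]$. If
$i\in I_B$, then $B$ meets $X_i$ or $X_{i-1}$, which proves~(a). If
$i=\max I_B<\min I_{B'}$, then $X_i$ avoids both $B$ and $B'$. The set $B$ meets
$\cP$ before $X_i$, and $B'$ meets $\cP$ after $X_i$. So (b) follows
from~\eqref{eq:side}.

For the last assertion, repeatedly select an interval with the smallest right end,
and discard the at most $2w$ intervals containing that point.
\end{proof}

\subsection{Wider ladders}

\begin{theorem}\label{thm:widen}
Let $d\ge1$ and $w'\ge w\ge1$ be integers. Let $A$ be a $(t,b)$-bounded graph that
has an $L$--$R$ linkage of order $w$ and satisfies
\[ \td(A)\ge d+10(t+b)w'. \]
Then at least one of the following holds:
\begin{enumerate}
\item[(i)] there is a connected set $B$ with $\td(B)\ge d$ such that $A-B$ has an
  $L$--$R$ linkage of order $\lceil w/2\rceil$;
\item[(ii)] $A$ contains a ladder of width $w'$ and length $8^{w'}$ all of whose
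  cells have treedepth at least $d$.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume that both fail. Call a connected set \emph{heavy} if its treedepth is at least
$d$, and let $\nu(H)$ be the largest number of pairwise disjoint heavy sets in $H$.
Put
\[ j=\lceil w/2\rceil-1,\qquad W=w'+2j,\qquad M=2^{2W+5}\,8^{w'}. \]
Then $2j<w\le W\le2w'-1$ and $M\ge64W\,2^W8^{w'}$.

As (i) fails, every heavy set $B$ has a set $Z_B$ with $|Z_B|\le j$ such that
$B\cup Z_B$ separates $L$ from $R$. Consequently,
\begin{equation}\label{eq:meets}
  \text{a heavy set meets at least $w-j$ paths of every $L$--$R$ linkage of order $w$.}
\end{equation}
Here $w-j>w/2>j$. Such a linkage has fewer than $w2^b$ vertices, so
$\nu(A)<2^{b+1}$.

\smallskip
\emph{Claim. If $H\subseteq V(A)$ and $\nu(H)\ge M$, then there is a set $Y$ with
$|Y|<W$ such that $\nu(C)\le\frac34\nu(H)$ for all components $C$ of $H-Y$.}
\smallskip

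Take $n=\nu(H)$ pairwise disjoint heavy sets in $H$. By~\eqref{eq:meets},
Proposition~\ref{prop:order} applies to them in $A$ and yields a linkage $\cP$ and
intervals. Sort the sets by the left ends of their intervals, and split the list into
three consecutive parts of size at least $\lfloor n/3\rfloor$. From each of the first
two parts, discard the at most $2w$ sets whose intervals contain the smallest left
end occurring in the next part before any discarding.

We obtain families $\cB_1$, $\cB_2$, $\cB_3$ such that, on $\cP$, the members of each
family precede those of the later families. Since $n\ge48W$, their sizes satisfy
\begin{equation}\label{eq:sizes}
  |\cB_i|\ge n/3-1-2w\ge n/4+W.
\end{equation}
Let $U$ consist of one vertex from each member of $\cB_1$, and $U'$ of one vertex
from each member of $\cB_3$.

Suppose that a set $Y$ with $|Y|<W$ separates $U$ from $U'$ in $A$, and let $C$ be a
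component of $H-Y$. A member of $\cB_1\cup\cB_3$ that avoids $Y$ is either contained
in $C$ or disjoint from it. The component $C$ cannot contain a member of $\cB_1$ as
well as a member of $\cB_3$. By~\eqref{eq:sizes}, at least $n/4$ of our heavy sets
are therefore disjoint from $C$. Hence $\nu(C)+n/4\le n$, as claimed.

If there is no such $Y$, then $A$ has a $U$--$U'$ linkage of order $W$. We show that
this implies~(ii).

Fix $B\in\cB_2$. Let $B'\in\cB_1$ avoid $Z_B$. By~\eqref{eq:meets}, $B'$ meets more
than $j$ paths of $\cP$, and one of them avoids $Z_B$. Since $B'$ precedes $B$, an
initial segment of this path joins $L$ to $B'$ outside $B\cup Z_B$. In the same way,
every $B''\in\cB_3$ that avoids $Z_B$ is joined to $R$ outside $B\cup Z_B$. As
$B\cup Z_B$ separates $L$ from $R$, every path from $B'$ to $B''$ meets $B\cup Z_B$.

Now consider any $U$--$U'$ linkage of order $W$. At most $j$ of its paths meet $Z_B$.
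At most $j$ of its paths start or end in a member of $\cB_1\cup\cB_3$ that meets
$Z_B$, since each member has only one vertex in $U\cup U'$. Hence at least
$W-2j=w'$ of its paths meet $B$.

We may therefore apply Proposition~\ref{prop:order} again, this time to $U$, $U'$,
the order $W$ and the family $\cB_2$. It gives a linkage of order $W$ and a list of
at least $n/(8W)\ge2^W8^{w'}$ heavy sets, each preceding the later ones. Each set on
the list meets at least $w'$ of the $W$ paths, so some $8^{w'}$ of them meet the same
$w'$ paths. These sets and paths give a ladder as in~(ii). This contradiction proves
the claim.

\smallskip
Starting from $A$, apply the claim repeatedly to all components with $\nu\ge M$.
Since $(3/4)^3<1/2$ and $\nu(A)<2^{b+1}$, no such component is left after $3b$
rounds. Continue with Proposition~\ref{prop:halving}. After
\[ \log_2M=2W+5+3w'\le10w' \]
further rounds, every component has $\nu=0$ and hence treedepth less than $d$.
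By~\eqref{eq:delete},
\[ \td(A)<3bW+10tw'+d\le d+10(t+b)w', \]
contrary to the hypothesis.
\end{proof}

\subsection{The quadratic bound}

By Theorem~\ref{thm:widen}, doubling the width $w$ of a ladder costs $O((t+b)w)$ in
treedepth. These costs form a geometric series. When the doubling stops,
Theorem~\ref{thm:gain} pays for all of them with a gain of $\Omega(w)$ in the
register function.

\begin{theorem}\label{thm:main}
Every connected $(t,b)$-bounded graph $G$ satisfies
\[ \td(G)\le11520\,(t+b)\,(\rho(G)+1). \]
Consequently, $f(t,h,b)\le11520\,h\,(t+b)$ for all positive integers $t$, $h$, $b$.
\end{theorem}
\begin{proof}
If a graph contains no subdivided complete binary tree of height $h$, then each of
its components has $\rho\le h-1$. So the second assertion follows from the first.

Put $K=11520(t+b)$, and let $G$ be a counterexample with as few vertices as possible.
Write $D=\td(G)$ and $r=\rho(G)$, so that $D>K(r+1)$. By minimality, for every
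connected set $B\subsetneq V(G)$ and every integer $i$,
\begin{equation}\label{eq:induction}
  \td(B)\ge D-Ki\quad\Longrightarrow\quad\rho(B)\ge r+1-i.
\end{equation}
We prove the following statement for all $s\in\{4,8,16,\dots\}$, which is absurd in a
finite graph.
\begin{quote}
$(*_s)$\quad $G$ contains a ladder of width $144s$ and length $8^{144s}$ all of whose
cells have treedepth at least $D-Ks/4$.
\end{quote}

\emph{The case $s=4$.} Choose a vertex $v$ that is not the root of any tree in $G$
with register function at least $r+1$. There are two disjoint connected sets $A$ and
$A'$ of treedepth at least $D-t$. Otherwise, Proposition~\ref{prop:halving} would
give at most $t$ vertices meeting all such sets, and \eqref{eq:delete} would imply
$\td(G)<D$. Since $G$ is connected, we can enlarge $A$ and $A'$ to connected sets
that partition $V(G)$. We may assume $v\in A$. Let $uu'$ be an edge with $u\in A$ and
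$u'\in A'$.

Apply Theorem~\ref{thm:widen} to $A$ with $L=\{v\}$, $R=\{u\}$, $w=1$, $w'=576$ and
$d=D-K\ge1$. This is allowed because
\[ \td(A)\ge D-t\ge d+K/2=d+10(t+b)w'. \]
Suppose that (i) holds. Then $A$ contains a path $P$ from $v$ to $u$ and a connected
set $B$ disjoint from $P$ with $\td(B)\ge D-K$. By~\eqref{eq:induction}, both
$\rho(B)$ and $\rho(A')$ are at least $r$. Join $P$ to $B$ by a shortest path in $A$,
and to $A'$ by the edge $uu'$. At the two new ends, attach trees in $B$ and in $A'$
with register function at least $r$. Rooted at $v$, the resulting tree has register
function at least $r+1$, contrary to the choice of $v$. So (ii) holds, and this
is~$(*_4)$.

\emph{From $s$ to $2s$.} Take a ladder as in $(*_s)$, and suppose that $(*_{2s})$
fails. Put $w=144s$ and $d=D-Ks/2$. We claim that every cell $A$ has a bypass around
a connected set $B$ with $\td(B)\ge d$.

If $d\le0$, let $B$ be a single vertex of a rail, and use $w/2$ of the other rails.
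If $d\ge1$, apply Theorem~\ref{thm:widen} to $A$, its entries and its exits, with
$w'=2w$. This is allowed because
\[ \td(A)\ge d+Ks/4=d+10(t+b)w'. \]
Outcome~(ii) would give $(*_{2s})$, so outcome~(i) provides the bypass.

By~\eqref{eq:induction}, all these sets $B$ satisfy $\rho(B)\ge r+1-s/2$.
Theorem~\ref{thm:gain} now yields a rooted tree in $G$ with register function at
least
\[ (r+1-s/2)+s-1=r+s/2\ge r+2. \]
Proposition~\ref{prop:reroot} gives $\rho(G)\ge r+1$, a contradiction. Hence
$(*_{2s})$ holds.
\end{proof}

Together with Proposition~\ref{prop:lower}, this answers the question from the
introduction.

\begin{corollary}\label{cor:quadratic}
Every graph of treedepth greater than $23040\,k^2$ has treewidth at least $k$, or
contains a subdivision of the complete binary tree of height $k$, or contains a path
on $2^k$ vertices. This is optimal up to the constant factor: for $k\ge8$,
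\[ k^2/5\le f(k,k,k)\le23040\,k^2. \]
More generally, $f(t,h,b)=\Theta(h(t+b))$ uniformly for $8\le h\le b$ and
$2\le t\le2^{h/2}$.
\end{corollary}

\begin{remark}
A planar graph without a $k\times k$ grid minor has treewidth $O(k)$~\cite{RST}.
Hence, for a suitable constant $c$, every planar graph of treedepth at least $ck^2$
has the $k\times k$ grid, the complete binary tree of height $k$, or the path on
$2^k$ vertices as a minor.
\end{remark}

\begin{remark}
Theorem~\ref{thm:main} holds for all parameters, but we claim optimality only in the
range of Corollary~\ref{cor:quadratic}. In particular, we do not determine
$f(t,h,b)$ when $b$ is much smaller than both $t$ and $h$.
\end{remark}

\end{document}
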